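# A short proof of Wang's theorem on rough solutions of the 3D compressible Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Wang proved that the three-dimensional barotropic Euler equations are locally well posed for velocity and density in $H^s$ and vorticity in $H^{s'}$, where $2<s'<s$. We give a short proof that quotes no Strichartz estimate, parametrix or low-regularity result. It works with the first-order system, and its geometric part rests on one scalar transport equation on graphs over $\mathbb R^2$.

## 1. Introduction

Fix a smooth pressure law $\mathfrak p(\rho)$. Put $\varrho=\ln(\rho/\bar\rho)$, $c^2=\mathfrak p'(\rho)$, $\mathbf T=\partial_t+v\cdot\nabla$ and $\omega=\operatorname{curl}v$. The Euler equations on $\mathbb R^3$ are
$$\mathbf T\varrho=-\operatorname{div}v,\qquad \mathbf Tv=-c^2\nabla\varrho. \tag{1.1}$$

**Theorem 1** (Wang [W2, Theorem 1.1]). *Let $2<s'<s$ and $C_1,c_0,M>0$. There are $T_*,M_1>0$, depending only on these numbers and the pressure law, with the following property. If*
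$$|\varrho_0|,|v_0|\le C_1,\qquad c(\varrho_0)>c_0,\qquad \|\nabla(\varrho_0,v_0)\|_{H^{s-1}}+\|\omega_0\|_{H^{s'}}\le M,$$
*then (1.1) has a solution on $[0,T_*]$ with these data, such that $\nabla(\varrho,v)\in C_tH^{s-1}$, $\omega\in C_tH^{s'}$ and*
$$\|(\varrho,v)\|_{L^\infty_{t,x}}+\|\nabla(\varrho,v)\|_{L^\infty H^{s-1}}+\|\omega\|_{L^\infty H^{s'}}+\|(\nabla,\mathbf T)(\varrho,v)\|_{L^2L^\infty}\le M_1 .$$
*It is unique among bounded solutions with $\nabla(\varrho,v)\in L^\infty H^{s-1}$.*

The restriction $s'-2<((s-2)/5)^2$, made for convenience in the arXiv version of [W2], is not needed here.

### Previous results

The classical theory [Ma] requires $s>5/2$. For irrotational flows, Smith and Tataru [ST] reached $s>2$ using wave packets, and Wang [W1] gave a second proof using vector fields. Disconzi, Luo, Mazzone and Speck [DLMS] allowed vorticity and entropy under additional Hölder conditions.

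Wang's proof of Theorem 1 takes 146 pages and also uses the conformal energy argument of [W1]. The simplest proof I know is that of Zhang and Andersson [ZA]. It localizes to small data, splits the velocity as in [W2], proves fractional Sobolev estimates on null hypersurfaces, and then follows the parametrix construction of [ST]. Andersson and Zhang [AZ] also obtain continuous dependence, variable entropy and the endpoint $s'=2$. Those extensions are not treated here.

### What is new

The contribution is the proof. Apart from the textbook facts in Section 2, everything is proved below, including the part corresponding to [ST] and [W1]. We use no second-order wave equation, velocity splitting, small-data reduction, null frame, conformal energy or fractional Sobolev space on a hypersurface. There are three main simplifications.

1. **Regularity of wave fronts** (Section 4). The flux of the first-order system, interpolated with Bernstein's inequality, gives $W^{1,q}$ bounds with $q>2$ on a front. These bounds depend only on the slope of the front. One scalar equation then controls its curvature.
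2. **Orthogonality of curved packets** (Lemma 11). This follows from one integration by parts and Plancherel's theorem, with the slope of the front treated as an independent variable. A logarithm is lost, which is harmless.
3. **Dispersion** (Section 5.4). We restart the parametrix on each square of a Whitney decomposition in time. Two points then lie in only polylogarithmically many common tubes, and the fine overlap estimates of [ST] are unnecessary.

Several ideas are borrowed. The vorticity cancellation is Wang's. Its formulation through a corrected unknown, and the use of Riesz transforms to bound its flux, come from [ZA]. Lemma 6 is a form of the Ricci decomposition of Klainerman and Rodnianski [KR]. Packets made from surface measures are from [ST], and initial surfaces of prescribed curvature appear in [W1]. Frequency-dependent time intervals go back to [BC, Ta]. Lemma 11 is modelled on velocity averaging [DL], Lemma 12 on [DGM], and the dyadic $TT^*$ argument on [KT].

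## 2. Preliminaries

Fix
$$\sigma=s'-2,\qquad \sigma<\delta<\min(s-2,\sigma+\tfrac12),\qquad q=2+\min(\sigma,1).$$
Let $D=-i\nabla$. We write $f=\sum_{\lambda\ge1}f_\lambda$ for a radial inhomogeneous Littlewood–Paley decomposition, and $\|f\|_{C^\delta}=\sup_\lambda\lambda^\delta\|f_\lambda\|_\infty$. Implicit constants depend only on the parameters of Theorem 1.

We use the following standard facts.

* **Classical solutions** [Ma, Ch. 2]. Data that are constant plus $H^\infty$, with values in a compact subset of $\{c>0\}$, have a local solution in the same class. It continues as long as it stays in such a compact set and its gradient is in $L^1L^\infty$.
* **Products** [BCD, Ch. 2]. We have $H^a\cdot H^b\subset H^d$ if $0\le d\le\min(a,b)$ and $a+b-d>3/2$. Also $C^\delta\cdot H^\sigma\subset H^\sigma$. For smooth $F$, $\|\nabla F(U)\|_{H^{s-1}}\le C(\|U\|_\infty)\|\nabla U\|_{H^{s-1}}$, so $F(U)$ is a multiplier on $H^a$ for $0\le a\le s$.
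* **Elliptic theory.** We use the Calderón–Zygmund inequality for $\Delta$ and $1-\Delta$, interior $L^q$ and Schauder estimates [GT], and the Schauder–Tychonoff fixed point theorem.

### Traces and commutators

Write $x=(y,z)\in\mathbb R^2\times\mathbb R$ and $f|_\phi(y)=f(y,\phi(y))$. The inequality $\sup_z|f|^2\le2\|f\|_{L^2_z}\|\partial_zf\|_{L^2_z}$ and Bernstein's inequality give, for every graph,
$$\|f_\lambda|_\phi\|_{L^e}\lesssim\lambda^{3/2-2/e}\|f_\lambda\|_2\quad(2\le e\le\infty),\qquad \|f|_\phi\|_{L^e}\lesssim\|f\|_{H^{1+\sigma}}\quad(2\le e\le2q). \tag{2.1}$$
For $b\in C_c^\infty(\mathbb R^3)$, estimating the kernel gives
$$\|[b(D/\lambda),a]\|_{L^2\to L^2}\lesssim\lambda^{-1}\|\nabla a\|_\infty. \tag{2.2}$$

**Lemma 2.** *Let $B_\lambda=b(D/\lambda)$ with $b\in C_c^\infty(\mathbb R^3\setminus0)$, and put $d_\lambda=\|[B_\lambda,a]\nabla f\|_2$ for $\lambda\ge2$. Then*
$$\|\lambda^sd_\lambda\|_{\ell^2}\lesssim\|\nabla a\|_\infty\|\nabla f\|_{H^{s-1}}+\|\nabla f\|_\infty\|\nabla a\|_{H^{s-1}},\qquad \|\lambda^\sigma d_\lambda\|_{\ell^2}\lesssim\|\nabla a\|_{C^\delta}\|f\|_{H^\sigma}.$$

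*Proof.* Split $a=a_{\rm lo}+a_{\rm hi}$ smoothly at a small multiple of the frequency $\lambda$. The commutator with $a_{\rm lo}$ sees only frequencies $\approx\lambda$ of $f$, and (2.2) gives both bounds for it.

The commutator with $a_{\rm hi}$ is $O(\|a_{\rm hi}\|_2\|\nabla f\|_\infty)$, which gives the first bound. Writing $a_{\rm hi}\nabla f=\nabla(a_{\rm hi}f)-f\nabla a_{\rm hi}$ shows that it is also $O(\lambda^{-\delta}\|\nabla a\|_{C^\delta}\|f\|_2)$, which gives the second. ∎

### The bootstrap hypothesis

The range of $\varrho_0$ is an interval. Choose $d_0>0$, depending only on the parameters, so that $c\ge c_0/2$ on the closed $3d_0$-neighbourhood $\mathcal I$ of this interval. On $\mathcal I$ use the variable $h=\int c\,d\varrho$, and write $c'=dc/dh$. For $U=(h,v)$, (1.1) becomes
$$\mathbf Th+c\operatorname{div}v=0,\qquad \mathbf Tv+c\nabla h=0. \tag{2.3}$$
We abbreviate this symmetric system as $\partial_tU+A^j(U)\partial_jU=0$.

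In Sections 3–5, $U$ is a classical solution on $[0,T]$. Its data satisfy $|v(0)|\le C_1+1$ and the Sobolev bound of Theorem 1. We assume that
$$\varrho\in\mathcal I,\qquad \int_0^Tm^2\,dt\le1,\qquad\text{where } m(t)=1+\|\nabla U(t)\|_{C^\delta}. \tag{B}$$
We take $T$ small in terms of the parameters. Since $|\mathbf TU|\lesssim m$, we have $|U|\lesssim1$.

## 3. Energy estimates

**Lemma 3.** *For $B_\lambda$ as in Lemma 2,*
$$\|\nabla U\|_{L^\infty L^2}^2+\sum_{\lambda\ge2}\lambda^{2s}\|U_\lambda\|^2_{L^\infty L^2}\lesssim1,\qquad \|(\partial_t+A^j\partial_j)B_\lambda U\|_2\lesssim m\lambda^{-s}. \tag{3.1}$$

*Proof.* We have $(\partial_t+A^j\partial_j)B_\lambda U=[A^j,B_\lambda]\partial_jU$. Let $E(t)^2$ be the first expression in (3.1), taken over $[0,t]$. The $L^2$ energy inequality for $\nabla U$ and $U_\lambda$, together with Lemma 2, gives $E(t)\lesssim1+\int_0^tmE$. Gronwall's inequality gives the first bound, and Lemma 2 then gives the second. ∎

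Let $\Omega=e^{-\varrho}\omega$. By (1.1), $\Omega\times\omega=0$ and $\operatorname{div}\omega=0$,
$$\mathbf T\Omega^i=\Omega^j\partial_jv^i=\Omega^j\partial_iv^j,\qquad \operatorname{div}\Omega=-\Omega\cdot\nabla\varrho.$$
Define
$$\Gamma_{ij}=\partial_i\Omega^j+\partial_j\Omega^i,\qquad W=\Delta\Omega-\Gamma\nabla\varrho.$$
For $\lambda\ge2$ put $\mathcal B_\lambda f=\nabla\operatorname{curl}\Delta^{-1}f_\lambda$ and $X_\lambda=\mathcal B_\lambda W$. Then
$$\nabla\operatorname{curl}\Omega_\lambda=X_\lambda+\mathcal B_\lambda(\Gamma\nabla\varrho). \tag{3.2}$$

**Lemma 4.** *We have $\|(\Omega,\omega)\|_{L^\infty H^{s'}}+\|\Gamma\nabla\varrho\|_{L^\infty H^{1/2+\sigma}}\lesssim1$ and*
$$\sum_{\lambda\ge2}\lambda^{2\sigma}\big(\|X_\lambda\|_{L^\infty L^2}+\|\mathbf TX_\lambda\|_{L^1L^2}\big)^2\lesssim1. \tag{3.3}$$

*Proof.* Let $*$ denote constant-coefficient contractions, and put $\Pi=\Omega\cdot\Delta v+2\partial_l\Omega\cdot\partial_lv$. Then
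$$\Delta(\Omega^j\partial_iv^j)=\partial_i\Pi-\partial_i\Omega^j\Delta v^j+\nabla v*\nabla^2\Omega,\qquad [\Delta,\mathbf T]\Omega^i=\Delta v^j\partial_j\Omega^i+\nabla v*\nabla^2\Omega.$$
Hence $\mathbf T\Delta\Omega=\nabla\Pi-\Gamma\Delta v+\nabla v*\nabla^2\Omega$. On the other hand,
$$\mathbf T\nabla\varrho=-\Delta v-\operatorname{curl}\omega+\nabla v*\nabla\varrho,\qquad \mathbf T\Gamma=\nabla v*\nabla\Omega+\Omega*\nabla^2v.$$
The terms $\Gamma\Delta v$ therefore cancel, and $\mathbf TW=\nabla\Pi+G$ with
$$G=\nabla v*\nabla^2\Omega+\nabla\Omega*\nabla\omega+\nabla\varrho*\nabla v*\nabla\Omega+\nabla\varrho*\Omega*\nabla^2v.$$
Since $\mathcal B_\lambda$ annihilates gradients, $\mathbf TX_\lambda=\mathcal B_\lambda G+[v^j,\mathcal B_\lambda]\partial_jW$.

Put $\mathcal R=1+\|\Omega\|_{H^{s'}}$. The product rules and (3.1) give
$$\|G\|_{H^\sigma}\lesssim m\mathcal R^2,\qquad \|W\|_{H^\sigma}+\|\Gamma\nabla\varrho\|_{H^{1/2+\sigma}}\lesssim\mathcal R,$$
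$$\|\Gamma\nabla\varrho\|_{H^\sigma}+\|\Omega\cdot\nabla\varrho\|_{H^{1+\sigma}}\lesssim\|\Omega\|_{H^{3/2+\sigma}}\|\nabla\varrho\|_{H^{1+\sigma}}. \tag{3.4}$$
Let $\mathcal X(t)^2$ be the sum in (3.3) over $[0,t]$. The $L^2$ transport estimate and Lemma 2 give $\mathcal X(t)\lesssim1+\int_0^tm\mathcal R^2$.

The div–curl estimate, (3.2) and (3.4) give $\mathcal R\lesssim1+\mathcal X+\|\Omega\|_{H^{3/2+\sigma}}$. The last term is absorbed by interpolation with $\|\Omega\|_2\lesssim1$. Since $\int_0^Tm\le T^{1/2}$, a continuity argument gives $\mathcal X+\mathcal R\lesssim1$. ∎

## 4. Wave fronts

For a slope $p\in\mathbb R^2$ put
$$\langle p\rangle=\sqrt{1+|p|^2},\qquad N(p)=\frac{(-p,1)}{\langle p\rangle},\qquad \mathcal H(t,y,z,p)=-\langle p\rangle(v\cdot N+c).$$
Let $\mathsf a(p)$ be the Hessian of $\langle p\rangle$. Then $\mathsf a(0)=I$ and $\mathcal H_{pp}=-c\,\mathsf a$.

A *front* is a smooth solution $\phi(t,y)$, on a time interval times $\mathbb R^2$, of
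$$\partial_t\phi+\mathcal H(t,y,\phi,\nabla\phi)=0,\qquad |\nabla\phi|\le1. \tag{4.1}$$
A *ray* is a solution of the characteristic system
$$\dot y=\mathcal H_p,\qquad \dot z=p\cdot\mathcal H_p-\mathcal H,\qquad \dot p=-\mathcal H_y-p\mathcal H_z. \tag{4.2}$$
Thus $\dot x=V:=v+cN$, and $|\dot p|\lesssim m$ while $|p|\le1$.

On a front we write $V=(V',V^3)$ and $L=\partial_t+V'\cdot\nabla_y$. On restrictions of functions of $(t,x)$, $L$ acts as $\mathbf T+cN\cdot\nabla$.

**Lemma 5.** *For any front, the function $k(t)=1+\|\nabla U|_\phi\|_{W^{1,q}}+\|\operatorname{curl}\Omega|_\phi\|_{W^{1,q}}$ satisfies $\|k\|_{L^q_t}\lesssim1$. Moreover,*
$$\mu\|\nabla_y(g_{>\mu}|_\phi)\|_{L^2_{t,y}}\lesssim1\qquad\text{for } g\in\{v,c\},\ \mu\ge1. \tag{4.3}$$

*Proof.* Let $\dot U=(\dot h,\dot v)$. Integrate the energy identities for $\partial_t+A^j\partial_j$ and for $\mathbf T$ over $\{z<\phi\}$. By (4.1), the boundary densities are $c\langle p\rangle|\dot v-\dot hN|^2$ and $c\langle p\rangle|f|^2$ respectively. So, with the left sides restricted to the front,
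$$\|\dot v-\dot hN\|_{L^2_{t,y}}\lesssim\|\dot U\|_{L^\infty L^2}+\|(\partial_t+A^j\partial_j)\dot U\|_{L^1L^2},$$
$$\|f\|_{L^2_{t,y}}\lesssim\|f\|_{L^\infty L^2}+\|\mathbf Tf\|_{L^1L^2}.$$

Take $\dot U=\partial_j\partial^\gamma U_\lambda$ with $|\gamma|\le1$ and $\lambda\ge2$. By (3.1),
$$\partial_j\partial^\gamma v^i_\lambda-N^i\partial_j\partial^\gamma h_\lambda=O(\lambda^{|\gamma|-1-\sigma})\quad\text{in }L^2_{t,y}. \tag{4.4}$$
By (2.1) and Lemma 4, $\partial^\gamma\omega_\lambda$ obeys the same bound.

Let $e$ be a bounded vector field orthogonal to $N$. Contracting (4.4) with $e^i$, and exchanging $i$ and $j$ at the cost of $\partial^\gamma\omega_\lambda$, bounds $e\cdot\nabla\partial^\gamma v_\lambda$. Contracting (4.4) with $N^ie^j$ then bounds $e\cdot\nabla\partial^\gamma h_\lambda$. Thus
$$\|\nabla_y(\partial^\gamma U_\lambda|_\phi)\|_{L^2_{t,y}}\lesssim\lambda^{|\gamma|-1-\sigma}. \tag{4.5}$$
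Next take $f=X_\lambda$, and apply (2.1) to the last term of (3.2). This gives $\|(\nabla\operatorname{curl}\Omega_\lambda)|_\phi\|_{L^2_{t,y}}\lesssim\lambda^{-\sigma}$.

So the $y$-gradients of $\nabla U_\lambda|_\phi$ and $\operatorname{curl}\Omega_\lambda|_\phi$ are $O(\lambda^{-\sigma})$ in $L^2_{t,y}$. By Bernstein's inequality they are $O(\lambda^{3/2})$ in $L^\infty$. Since $\frac32(q-2)<2\sigma$, they are summable in $L^q_{t,y}$. The block $\lambda=1$ and the undifferentiated terms are covered by (2.1). This bounds $k$.

Summing (4.5) with $\gamma=0$ gives (4.3) for $v$ and for $h$. For $c$, let $\varkappa_\mu$ be the kernel of $f\mapsto f_{\le\mu}$. Then
$$\nabla c_{>\mu}(x)=c'\nabla h_{>\mu}(x)+\int\varkappa_\mu(x_1)\big(c'(x)-c'(x-x_1)\big)\nabla h(x-x_1)\,dx_1 .$$
Write the difference as an integral of $x_1\cdot\nabla c'$, and use (2.1) with exponent $4$ on translated graphs. The last term is then $O(\mu^{-1})$ in $L^2_y$. ∎

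On a front, call a function *linear* or *quadratic* if it is a homogeneous polynomial of that degree in
$$\mathcal G=(\nabla U|_\phi,\nabla^2\phi),$$
with coefficients smooth in $(U,\nabla\phi)$. Applying $L$ or $\nabla_y$ to such a coefficient gives a linear function. We write $\equiv$ for equality modulo quadratic functions.

With $\partial_N=N\cdot\nabla$, set
$$\mathfrak f=c^{-1}\big(\partial_Nh+N\cdot\partial_Nv+c'(\operatorname{div}v+\partial_Nh)\big),\qquad \zeta=\mathsf a^{jl}(\nabla\phi)\partial_j\partial_l\phi+\mathfrak f .$$
The first term of $\zeta$ is the mean curvature of the graph.

**Lemma 6.** $L\zeta\equiv-e^\varrho N\cdot\operatorname{curl}\Omega$.

*Proof.* Let $\partial_N^2=N^iN^j\partial_i\partial_j$ and $\Delta_\perp=\Delta-\partial_N^2$. Put $e_j=\partial_{y_j}+\partial_j\phi\,\partial_z$ for $j=1,2$. Differentiating (4.1) twice gives
$$L\partial_j\partial_l\phi\equiv\langle p\rangle(N\cdot\nabla^2v+c'\nabla^2h)(e_j,e_l).$$
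Since $\langle p\rangle\mathsf a^{jl}e_j\otimes e_l=I-N\otimes N$, it follows that
$$L(\mathsf a^{jl}\partial_j\partial_l\phi)\equiv N\cdot\Delta_\perp v+c'\Delta_\perp h.$$
From (2.3) and $\nabla\operatorname{div}v=\Delta v+\operatorname{curl}\omega$,
$$L(\operatorname{div}v+\partial_Nh)\equiv-c\Delta h+c\,\partial_N^2h=-c\Delta_\perp h,$$
$$L(\partial_Nh+N\cdot\partial_Nv)\equiv-c\,\partial_N\operatorname{div}v+cN\cdot\partial_N^2v=-cN\cdot(\Delta_\perp v+\operatorname{curl}\omega).$$
Combine these three identities and use $\operatorname{curl}\omega\equiv e^\varrho\operatorname{curl}\Omega$. ∎

Fix $\varepsilon\in(0,\frac1{10})$, depending only on $q$, so small that for $|p|\le6\varepsilon$ the quantity $|\mathsf a(p)-I|$ is at most $1/100$ and can be absorbed in the Calderón–Zygmund estimates below.

**Proposition 7.** *Let $t_0\in[0,T]$, $(y_0,z_0)\in\mathbb R^3$ and $|p_0|\le3\varepsilon$. There is a front on $[0,T]$ with $\phi(t_0,y_0)=z_0$, $\nabla\phi(t_0,y_0)=p_0$, $|\nabla\phi|\le5\varepsilon$ and*
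$$\|\mathcal G\|_{L^q\cap L^{2q}}\lesssim1,\qquad\|\nabla\mathcal G\|_q\lesssim k(t),\qquad\|\mathcal G\|_\infty\lesssim m(t). \tag{4.6}$$

We call such a front *good*. By the product rule, every linear function on a good front also satisfies (4.6).

*Proof. The initial surface.* For $u\in W^{2,q}(\mathbb R^2)$ put
$$\phi_u=z_0+u(y)-u(y_0)+(p_0-\nabla u(y_0))\cdot(y-y_0).$$
We solve
$$(\Lambda^2-\Delta)u=(\mathsf a^{jl}(\nabla\phi_u)-\delta^{jl})\partial_j\partial_lu+\mathfrak f(t_0,y,\phi_u,\nabla\phi_u). \tag{4.7}$$
Let $\|u\|_*=\|\nabla^2u\|_q+\Lambda\|\nabla u\|_q+\Lambda^2\|u\|_q$. By scaling,
$$\|u\|_*\le C_q\|(\Lambda^2-\Delta)u\|_q,\qquad\|\nabla u\|_\infty\lesssim\Lambda^{2/q-1}\|u\|_*.$$
By (2.1), $\|\mathfrak f\|_q\le C_2$ on every graph of slope at most one. Fix $\Lambda$ so large that $2\|\nabla u\|_\infty\le\varepsilon$ on the ball $\|u\|_*\le2C_qC_2$.

Applying $(\Lambda^2-\Delta)^{-1}$ to the right side of (4.7) maps this ball into itself. The ball is weakly compact and metrizable. The map is weakly continuous on it, because weak convergence implies $C^1_{\rm loc}$ convergence. So there is a fixed point.

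By elliptic regularity, $u$ is smooth with bounded derivatives and lies in $W^{3,q}$. The surface $\phi(t_0)=\phi_u$ has slope at most $4\varepsilon$. Equation (4.7) says that $\zeta(t_0)=\Lambda^2u$, so $\|\zeta(t_0)\|_{W^{1,q}}\le C_3$ for a constant $C_3$.

*Evolution.* The method of characteristics solves the equation in (4.1), in both time directions, as long as $\nabla\phi$ and $\nabla^2\phi$ stay bounded. The differentiated equations are transport equations for $\nabla^2\phi$ and $\nabla^3\phi$ with bounded coefficients and $L^q$ sources, so $\nabla^2\phi$ remains in $C_tW^{1,q}$.

Suppose that $|\nabla\phi|\le5\varepsilon$ and $\|\zeta\|_{W^{1,q}}\le C_3+1$ on an interval containing $t_0$. We apply elliptic estimates to
$$\mathsf a^{jl}(\nabla\phi)\partial_j\partial_l\phi=\zeta-\mathfrak f.$$
The Calderón–Zygmund inequality and (2.1) give the first bound in (4.6). Applied to the differentiated equation, the inequality gives $\|\nabla^3\phi\|_q\lesssim k+\|\mathcal G\|_{2q}^2\lesssim k$.

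By Morrey's inequality, $U|_\phi$, $\nabla\phi$ and $\zeta$ are bounded in $C^{1-2/q}$. Since $1-2/q<\delta$, we get $\|\zeta-\mathfrak f\|_{C^{1-2/q}}\lesssim m$. The Schauder estimate on unit discs, applied to $\phi$ minus a constant, gives the third bound in (4.6).

Lemma 6 and (4.6) now yield $\|L\zeta\|_{W^{1,q}}\lesssim mk$. Since $|\nabla_yV'|\lesssim m$,
$$\|\zeta(t)\|_{W^{1,q}}\le C_3+C\int mk\,dt\le C_3+CT^{1/2-1/q},\qquad|\nabla\phi|\le4\varepsilon+CT^{1/2}.$$
For small $T$ both assumptions improve. Hence the front exists on all of $[0,T]$. ∎

## 5. The Strichartz estimate

**Proposition 8.** *If $\lambda\ge2$ and $\psi(t)$ has spectrum in $\lambda/2\le|\xi|\le2\lambda$, then on $[0,T]$*
$$\|\psi\|_{L^2L^\infty}\lesssim\lambda(\log\lambda)^6\big(\|\psi\|_{L^\infty L^2}+\|(\mathbf T+ic|D|)\psi\|_{L^1L^2}\big).$$

By Bernstein's inequality we may assume that $\lambda$ is large. Below, $o(1)$ denotes a quantity tending to zero uniformly as $\lambda\to\infty$.

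By a finite partition of unity and rotation invariance, it suffices to estimate $P\psi$. Here $P$ is a smooth multiplier in $D/\lambda$ supported in
$$\{\tfrac13\le\xi_3\le\tfrac52,\ |\xi'|\le\varepsilon\xi_3/2\},\qquad \xi=(\xi',\xi_3).$$
Let $R$ be a real smooth multiplier in $D/\lambda$ that equals one on this set and is supported in $\{\frac14\le\xi_3\le3,\ |\xi'|\le\varepsilon\xi_3\}$. Put $Q=(2\pi\lambda)^{-1}D_3R$.

Take a real $\chi\in C_c^\infty(\mathbb R^3\setminus0)$ equal to one for $\frac14\le|\xi|\le4$. With $\mu=\lambda/32$, define
$$\mathcal A_0=(v_{\le\mu}\cdot\nabla+ic_{\le\mu}|D|)\chi(D/\lambda),\qquad\mathcal A=\tfrac12(\mathcal A_0-\mathcal A_0^*).$$
By (2.2), the operators $\mathcal A-\mathcal A_0$, $[\mathcal A_0,Q]$ and $[\mathcal A,R^2]$ are $O(m)$ on $L^2$. Also $\|(v,c)_{>\mu}\|_\infty\lesssim m/\lambda$. So we may replace $\mathbf T+ic|D|$ by $\partial_t+\mathcal A$ in the proposition. The propagator $\mathcal U(t,t')$ of $\partial_t+\mathcal A$ is unitary.

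Put $K=(\log\lambda)^2$ and fix an interval $I_0\subset[0,T]$ with $|I_0|\le K^{-4}$. Let $\mathcal N$ be the norm of $f\mapsto P\,\mathcal U(\cdot,t_0)f$ from $L^2$ to $L^2(I_0;L^\infty)$. It is finite and independent of $t_0$. By Duhamel's formula, for $t_0\in I\subset I_0$ and any $\psi$,
$$\|P\psi\|_{L^2(I;L^\infty)}\le\mathcal N\big(\|\psi(t_0)\|_2+\|(\partial_t+\mathcal A)\psi\|_{L^1(I;L^2)}\big). \tag{5.1}$$
Since $O(K^4)$ such intervals $I_0$ cover $[0,T]$, it suffices to prove
$$\mathcal N^2\lesssim K\lambda^2\log\lambda. \tag{5.2}$$

In Sections 5.1–5.3 we fix an interval $I\subset I_0$ of length $\tau\ge1/\lambda$, and let $t_0$ minimize $m$ on $I$. Define
$$\ell=K\tau,\qquad r=(\ell/\lambda)^{1/2},\qquad\alpha=(\lambda r)^{-1}=r/\ell,\qquad n(t)=1+\ell m(t).$$
The packets will have width $r$, thickness $1/\lambda$ and angular separation $\alpha$. By (B),
$$\tau m(t_0)\le\int_Im\le K^{-2},\qquad \ell m(t_0)\le K^{-1},\qquad\lambda^{-1/2}\le\alpha\le K^{-1/2}. \tag{5.3}$$

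### 5.1 Rays and tubes

Label a ray by $(Y,Z,\theta)$, with $|\theta|\le3\varepsilon$, if at time $t_0$ it has $(y,z,p)=(Y,Z+\theta\cdot Y,\theta)$.

**Lemma 9.** *For $t\in I$, $x\in\mathbb R^3$ and $|\theta|\le3\varepsilon$, exactly one ray with initial slope $\theta$ passes through $(t,x)$. Denote its labels by $Y(t,x,\theta)$ and $Z(t,x,\theta)$, and its slope at time $t$ by $\Theta(t,x,\theta)$. These functions are smooth, and*
$$\partial_\theta Z=-Y,\qquad\partial_\theta Y=\int_{t_0}^tc\,\mathsf a\,dt'+o(\tau),\qquad\partial_\theta\Theta=I+o(1), \tag{5.4}$$
*where the integral is along the ray. If $x$ moves vertically by at most $1/\lambda$, then $Z$, $Y$ and $\Theta$ change by $O(1/\lambda)$, $O(r)$ and $O(n\alpha)$ respectively.*

*Proof.* Each ray lies on a good front $\phi$. For a variation of this ray, put
$$e=\delta z-p\cdot\delta y,\qquad\varpi=\delta p-\nabla^2\phi\,\delta y.$$
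In the variables $\bar z=z-\phi$, $\bar p=p-\nabla\phi$, the system (4.2) keeps its form, with Hamiltonian $\partial_t\phi+\mathcal H(t,y,\phi+\bar z,\nabla\phi+\bar p)$. This Hamiltonian and its $y$-derivatives vanish at $\bar z=\bar p=0$. Linearizing there and using (4.6) gives $\dot e=O(m)e$. When $e=0$ it also gives
$$\dot\varpi=O(m)\varpi,\qquad\delta\dot y=O(m)\delta y-c\,\mathsf a\,\varpi.$$
We apply these equations and (5.3) to three variations.

*Vary $Y$.* Then $e=0$ and $\varpi(t_0)=O(m(t_0))\delta Y$. Hence $\partial_Yy=I+o(1)$ and $|\partial_Yp|\lesssim m(t)$. So the rays with given $(Z,\theta)$ fill an entire graph $z=\Phi(t,y;Z,\theta)$, with $\nabla\Phi=p$ and $|\nabla^2\Phi|\lesssim m(t)$.

*Vary $Z$.* Then $\partial_Z\Phi=e=1+o(1)$. This proves existence, uniqueness and smoothness.

*Vary $\theta$ with $(t,x)$ fixed.* Then $e=0$, which at time $t_0$ reads $\delta Z+Y\cdot\delta\theta=0$. Also $\varpi=(I+o(1))\delta\Theta$ on $I$. Integrating backwards from $\delta y(t)=0$ gives
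$$\delta Y=\Big(\int_{t_0}^tc\,\mathsf a\,dt'+o(\tau)\Big)\delta\Theta,\qquad\delta\theta=\varpi(t_0)+\nabla^2\phi(t_0)\delta Y=(I+o(1))\delta\Theta.$$
This proves (5.4).

A vertical move by at most $1/\lambda$ changes $Z$ by $O(1/\lambda)$ for every $\theta$. It therefore changes the corresponding graph $\Phi$ by $O(1/\lambda)$ for every $y$. Now use the inequality $|\nabla F|\lesssim d^{-1}\sup|F|+d\sup|\nabla^2F|$. For the change in $Z$, as a function of $\theta$, take $d=\alpha$: this shows that $Y$ changes by $O(r+\tau\alpha)=O(r)$. For the change in $\Phi$, as a function of $y$, take $d=r$: this shows that $\Theta$ changes by $O(\alpha+rm)=O(n\alpha)$. ∎

Let $\nu=(Y_\nu,Z_\nu,\theta_\nu)$ range over $r\mathbb Z^2\times\lambda^{-1}\mathbb Z\times\alpha\mathbb Z^2$ with $|\theta_\nu|\le2\varepsilon$. Choose a good front $\phi_\nu$ containing the ray labelled $\nu$. Let $y_\nu(t)$ be the horizontal position of this ray, and put
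$$\square_\nu(t)=y_\nu(t)+(-r,r)^2,\qquad\mathcal T_\nu(t)=\{(y,z):y\in\square_\nu(t),\ |z-\phi_\nu(t,y)|\le1/\lambda\}.$$
By (4.6) and (5.3), for $|y-Y_\nu|\lesssim r$,
$$\lambda|\phi_\nu(t_0,y)-Z_\nu-\theta_\nu\cdot y|+\alpha^{-1}|\nabla\phi_\nu(t_0,y)-\theta_\nu|\lesssim K^{-1}. \tag{5.5}$$

**Lemma 10.** *Let $t,t'\in I$.*

*(a) For any $x=(y,z)$ and $p$, there are $O(n(t)^2)$ indices $\nu$ with $x\in\mathcal T_\nu(t)$ and $|\nabla\phi_\nu(t,y)-p|\le n(t)\alpha$.*

*(b) If $|t-t'|\ge\tau/4$, then for any $x,x'$ there are $O(K^2)$ indices $\nu$ with $x\in\mathcal T_\nu(t)$ and $x'\in\mathcal T_\nu(t')$.*

*Proof.* We first show that $x\in\mathcal T_\nu(t)$ implies
$$|Z(t,x,\theta_\nu)-Z_\nu|\lesssim\lambda^{-1},\quad|Y(t,x,\theta_\nu)-Y_\nu|\lesssim r,\quad|\Theta(t,x,\theta_\nu)-\nabla\phi_\nu(t,y)|\lesssim n\alpha. \tag{5.6}$$
By Lemma 9 we may assume $z=\phi_\nu(t,y)$. Let $(\tilde Y,\tilde Z,\tilde\theta)$ label the ray of $\phi_\nu$ through $(t,x)$. Since $|\nabla_yV'|\lesssim m$, we have $|\tilde Y-Y_\nu|\lesssim r$. Then $|\tilde\theta-\theta_\nu|\le\alpha$ by (5.5). Now (5.4) gives the last two bounds in (5.6). It also gives
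$$Z(t,x,\theta_\nu)=\tilde Z-\tilde Y\cdot(\theta_\nu-\tilde\theta)+O(\tau\alpha^2)=\phi_\nu(t_0,\tilde Y)-\theta_\nu\cdot\tilde Y+O(1/\lambda).$$
The first bound follows from (5.5).

By (5.6), for each value of $\theta_\nu$ only $O(1)$ tubes contain $x$. It remains to count the values of $\theta_\nu$. In (a), (5.4) and (5.6) confine $\theta_\nu$ to a disc of radius $O(n\alpha)$.

In (b) we may assume that some tube contains both points. The sound speed varies by $o(1)$ along rays. It also varies by $o(1)$ over distances $O(r)$, since $\nabla c$ is bounded in $L^6$. So it equals $c_*+o(1)$ on all rays through either point, where $c_*=c(t,x)$.

By (5.4), the derivative of
$$F(\theta)=Y(t,x,\theta)-Y(t',x',\theta)$$
is within $c_*\tau/50+o(\tau)$ of $c_*(t-t')I$. Hence $|F(\theta)-F(\theta')|\gtrsim\tau|\theta-\theta'|$. By (5.6), $|F(\theta_\nu)|\lesssim r$. This confines $\theta_\nu$ to a disc of radius $O(r/\tau)=O(K\alpha)$. ∎

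### 5.2 A Bessel inequality

A *symbol* is a function $b(p,\xi)\in C_c^\infty(\mathbb R^2\times\{\xi_3>0\})$. All our slopes are at most one, so cutoffs in $p$ are left implicit. Given $\psi\in L^2$ and a graph $\phi$, put
$$[b](y)=\big(b(p,D/\lambda)\psi\big)(y,\phi(y))\Big|_{p=\nabla\phi(y)},\qquad\eta=\xi'+p\,\xi_3.$$
The chain rule gives $\partial_j[b]=i\lambda[\eta_jb]+\partial_j\partial_l\phi\,[\partial_{p_l}b]$. So, for compactly supported $a$,
$$\int a\,[\eta_jb]\,dy=\frac i\lambda\int\big(\partial_ja\,[b]+a\,\partial_j\partial_l\phi\,[\partial_{p_l}b]\big)\,dy. \tag{5.7}$$

**Lemma 11.** *Let $n\ge1$. Consider graphs $\phi_\nu$ over squares $\square_\nu$, with $|\nabla\phi_\nu|\le1$ and $|\nabla^2\phi_\nu|\lesssim n/\ell$, that satisfy the counting bound of Lemma 10(a). For each symbol $b$ and each $\psi\in L^2$ there are numbers $G_\nu$ such that $\sum_\nu G_\nu^2\lesssim\log\lambda\,\|\psi\|_2^2$ and*
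$$\lambda^{-1/2}\Big|\int a\,[b]_\nu\,dy\Big|\le\big(n\|a\|_2+r\|\nabla a\|_2\big)G_\nu\qquad\text{for all }a\in C_c^1(\square_\nu).$$

*Proof.* Put $\beta=\min(n\alpha,1)$. Let $\tilde b$ be supported in $\operatorname{supp}b$ and satisfy
$$|(\beta\partial_p)^\gamma\tilde b|\lesssim\langle\eta/\beta\rangle^{-1}\qquad(|\gamma|\le2). \tag{5.8}$$
Apply the embedding $H^2\subset L^\infty$ in the three variables $(z,p)$, on the cell $|z-\phi_\nu(y)|\le1/\lambda$, $|p-\nabla\phi_\nu(y)|\le\beta$. This gives
$$|[\tilde b]_\nu(y)|^2\lesssim\lambda\beta^{-2}\sum_{j+|\gamma|\le2}\int_{\rm cell}\big|(\lambda^{-1}\partial_z)^j(\beta\partial_p)^\gamma\tilde b(p,D/\lambda)\psi(y,z)\big|^2dz\,dp.$$
For fixed $y$ the cells have overlap $O(n^2)$. Sum in $\nu$, integrate in $y$, and use Plancherel's theorem in $x$. On $\operatorname{supp}b$ we have $\int\langle\eta/\beta\rangle^{-2}dp\lesssim\beta^2\log\lambda$, so
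$$\sum_\nu\|[\tilde b]_\nu\|^2_{L^2(\square_\nu)}\lesssim n^2\lambda\log\lambda\,\|\psi\|_2^2. \tag{5.9}$$

If $\beta=1$, take $\tilde b=b$ and apply Cauchy–Schwarz. Otherwise write $b=b_0+\beta^{-1}\eta_jb_j$, where
$$b_0=\frac{\beta^2\,b}{\beta^2+|\eta|^2},\qquad b_j=\frac{\beta\eta_j\,b}{\beta^2+|\eta|^2}\quad(j=1,2).$$
By (5.7),
$$\int a[b]=\int a[b_0]+\frac i{\lambda\beta}\int\partial_ja\,[b_j]+\frac i{\lambda\beta^2}\int a\,\partial_j\partial_l\phi_\nu\,[\beta\partial_{p_l}b_j].$$
The symbols $b_0$, $b_j$ and $\beta\partial_pb_j$ satisfy (5.8). Moreover $(\lambda\beta)^{-1}=r/n$ and $|\nabla^2\phi_\nu|/(\lambda\beta^2)\lesssim1/n$. Cauchy–Schwarz and (5.9) finish the proof. ∎

### 5.3 Wave packets

Choose a real $w\in C_c^\infty((-1,1)^2)$ with $\sum_{j\in\mathbb Z^2}w(y-j)^2=1$. Put $w_\nu=r^{-1}w((y-y_\nu(t))/r)$, and define $\mathcal W_t:L^2\to\ell^2$ by
$$(\mathcal W_t\psi)_\nu=\lambda^{-1/2}\int w_\nu(t,y)\,(Q\psi)(y,\phi_\nu(t,y))\,dy.$$
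This operator is bounded by Lemmas 10(a) and 11. Set $\epsilon_\lambda=K^{-1}\sqrt{\log\lambda}=(\log\lambda)^{-3/2}$.

**Lemma 12.** $\|\mathcal W_{t_0}^*\mathcal W_{t_0}-R^2\|_{L^2\to L^2}\lesssim\epsilon_\lambda$.

*Proof.* Define $\mathcal W_\flat$ like $\mathcal W_{t_0}$, but with the planes $\phi^\flat_\nu=Z_\nu+\theta_\nu\cdot y$. Let $g(y,\xi_3)$ be the unitary Fourier transform of $Q\psi$ in $z$. It is supported in $\lambda/4\le\xi_3\le3\lambda$, an interval shorter than $2\pi\lambda$. Parseval's identity for the sum over $Z\in\lambda^{-1}\mathbb Z$ therefore gives
$$\|\mathcal W_\flat\psi\|^2=\int\sum_{Y,\theta}\Big|\int r^{-1}w\Big(\frac{y-Y}r\Big)\,e^{i\xi_3\theta\cdot y}g(y,\xi_3)\,dy\Big|^2d\xi_3.$$

First sum over all $\theta\in\alpha\mathbb Z^2$. The period $2\pi/(\alpha\xi_3)$ exceeds $2r$, so Parseval's identity applies again. After summing in $Y$, the result is
$$\iint(2\pi\lambda/\xi_3)^2|g|^2\,dy\,d\xi_3=\|R\psi\|_2^2.$$

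For $|\theta|>2\varepsilon$, the function $e^{i\xi_3\theta\cdot y}g$ has $y$-frequencies of size at least $\xi_3|\theta|/2$. Write it as a Laplacian and integrate by parts. The sum over $Y$ is then $O((\alpha/|\theta|)^4\|g\|_{L^2_y}^2)$. All these $\theta$ together contribute $O(\alpha^2\|\psi\|_2^2)$. Hence $\|\mathcal W_\flat^*\mathcal W_\flat-R^2\|\lesssim K^{-1}$.

Finally, interpolate linearly between $\phi_\nu^\flat$ and $\phi_\nu(t_0)$. By (5.3) and (5.5), each intermediate family satisfies the hypotheses of Lemma 11 with $n=1$. Differentiating the coefficients in the interpolation parameter produces the function $\lambda^{-1}\partial_zQ\psi$ with amplitude $a=\lambda(\phi_\nu-\phi_\nu^\flat)w_\nu$. By (5.5), $\|a\|_2+r\|\nabla a\|_2\lesssim K^{-1}$. So $\|\mathcal W_{t_0}-\mathcal W_\flat\|\lesssim\epsilon_\lambda$. ∎

**Lemma 13.** *For finitely supported $\mathbf u\in\ell^2$,*
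$$\|(\partial_t+\mathcal A)\mathcal W_t^*\mathbf u\|_{L^1(I;L^2)}\lesssim\epsilon_\lambda\|\mathbf u\|_{\ell^2}.$$

*Proof.* The operator on the left is the adjoint of $E_t=\partial_t\mathcal W_t-\mathcal W_t\mathcal A$. Fix $t$ and $\psi\in L^2$. Put $g=Q\psi$ and $F=Q\mathcal A\psi-\mathcal A_0g$. Then $\|F\|_2\lesssim m\|\psi\|_2$. The spectrum of $F$, divided by $\lambda$, lies in a fixed compact subset of $\{\xi_3>0\}$.

Since $\partial_t\phi=V^3-V'\cdot\nabla\phi$, we have $\partial_t(g|_\phi)=(V\cdot\nabla g)|_\phi-V'\cdot\nabla_y(g|_\phi)$. With all functions restricted to $\phi_\nu$, this gives
$$\begin{aligned}\lambda^{1/2}(E_t\psi)_\nu={}&\int\big(\partial_tw_\nu+\operatorname{div}_y(V'w_\nu)\big)g+i\int cw_\nu(N\cdot D-|D|)g\\&+\int w_\nu\big(v_{>\mu}\cdot\nabla+ic_{>\mu}|D|\big)g-\int w_\nu F.\end{aligned} \tag{5.10}$$

Let $k_\nu(t)$ be the function $k$ of $\phi_\nu$ plus $\lambda\|\nabla_y((v,c)_{>\mu}|_{\phi_\nu})\|_2$. By Lemma 5, $\|k_\nu\|_{L^2_t}\lesssim1$. We claim that the first three integrals in (5.10) are finite sums of terms $\int a[b]_\nu$, with fixed symbols $b$ and with
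$$\|a\|_2\lesssim m+\ell^{-1},\qquad r\|\nabla a\|_2\lesssim m+\ell^{-1}+k_\nu. \tag{5.11}$$
Call an amplitude *basic* if it is $w_\nu$ or $r\nabla w_\nu$ times a linear function, in the sense of Section 4. Basic amplitudes satisfy (5.11), by (4.6) and Hölder's inequality on $\square_\nu$.

*First integral.* Its amplitude is
$$w_\nu\operatorname{div}_yV'+(V'-V'(y_\nu))\cdot\nabla w_\nu.$$
The first term is basic. The second satisfies (5.11) because $|\nabla_yV'|\lesssim m$.

*Second integral.* For $\xi_3>0$, the function $N(p)\cdot\xi-|\xi|$ is smooth and nonpositive, and it vanishes where $\eta=0$. By Taylor's formula in $\xi'$, the integral equals $\lambda\int cw_\nu[\eta_j\eta_lb^{jl}]$ for some symbols $b^{jl}$.

Apply (5.7) once. The resulting amplitudes are basic, except in the term $i\int c\,\partial_jw_\nu[\eta_lb^{jl}]$. Apply (5.7) again to this term only. We obtain $\alpha$ times basic amplitudes, together with the amplitude $\lambda^{-1}c\nabla^2w_\nu$. The latter satisfies (5.11) because $\lambda r^2=\ell$.

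*Third integral.* Its amplitudes are $\lambda(v,c)_{>\mu}w_\nu$. They satisfy (5.11) by the bound $\lambda|(v,c)_{>\mu}|\lesssim m$ and the definition of $k_\nu$. This proves the claim.

Now apply Lemma 11, using $F$ in place of $\psi$ for the last integral. Since $n(m+\ell^{-1})\lesssim\ell^{-1}+\ell m^2$, we obtain
$$|(E_t\psi)_\nu|\le(\ell^{-1}+\ell m^2+k_\nu)G_\nu,\qquad\sum_\nu G_\nu^2\lesssim\log\lambda\,\|\psi\|_2^2.$$
By duality,
$$\|E_t^*\mathbf u\|_2\lesssim\sqrt{\log\lambda}\,\Big((\ell^{-1}+\ell m^2)\|\mathbf u\|+\Big(\sum_\nu k_\nu(t)^2|u_\nu|^2\Big)^{1/2}\Big).$$
The integral of this over $I$ is $\lesssim\sqrt{\log\lambda}\,(\tau/\ell+\ell+\tau^{1/2})\|\mathbf u\|\lesssim\epsilon_\lambda\|\mathbf u\|$. ∎

### 5.4 Proof of Proposition 8

For an interval $J\subset I_0$, let $S_Jf=1_J(t)P\,\mathcal U(t,t_0)f$. By unitarity, the operator $S_JS_{J'}^*:L^2L^1\to L^2L^\infty$ does not depend on $t_0$. We claim that if $J,J'\subset I$ and $\operatorname{dist}(J,J')\ge\tau/4$, then
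$$\|S_JS_{J'}^*\|\lesssim K\lambda^2+\epsilon_\lambda\mathcal N^2. \tag{5.12}$$

Apply (5.1) to $[\mathcal U(t,t_0),1-R^2]f$. Since $P(1-R^2)=0$ and $[\mathcal A,R^2]=O(m)$, this gives $\|S_J(1-R^2)\|\lesssim K^{-2}\mathcal N$. By Lemma 12,
$$\|S_J(1-\mathcal W_{t_0}^*\mathcal W_{t_0})\|\lesssim\epsilon_\lambda\mathcal N,\qquad\|\mathcal W_{t_0}\|\lesssim1.$$
Put $\tilde S_J=1_JP\mathcal W_t^*$. Lemma 13 and (5.1) give $\|S_J\mathcal W_{t_0}^*-\tilde S_J\|\lesssim\epsilon_\lambda\mathcal N$. Therefore
$$\|S_JS_{J'}^*-\tilde S_J\tilde S_{J'}^*\|\lesssim\epsilon_\lambda\mathcal N^2.$$

The kernel of $\tilde S_J\tilde S_{J'}^*$ is $\sum_\nu\varphi_\nu(t,x)\overline{\varphi_\nu(t',x')}$, where
$$\varphi_\nu=\lambda^{-1/2}PQ\big(w_\nu\,\delta(z-\phi_\nu)\big).$$
The kernel of $PQ$ is bounded by a constant times $\varkappa(x)=\lambda^3\langle\lambda x\rangle^{-4}$. This function has bounded integral and changes by a bounded factor over distances $1/\lambda$. Hence
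$$|\varphi_\nu(t)|\lesssim\lambda^{1/2}r^{-1}\,\varkappa*1_{\mathcal T_\nu(t)}.$$
By Lemma 10(b), the kernel of $\tilde S_J\tilde S_{J'}^*$ is $O(\lambda r^{-2}K^2)=O(K\lambda^2/\tau)$. Since $|J|,|J'|\le\tau$, this proves (5.12).

Now bisect $I_0$ repeatedly, stopping at the first generation whose intervals are shorter than $2/\lambda$. The square $I_0\times I_0$ is a disjoint union of squares $J\times J'$ of two kinds.

* $J$ and $J'$ belong to the last generation and are equal or adjacent. Bernstein's inequality gives $\|S_JS_{J'}^*\|\lesssim|J|\lambda^3\lesssim\lambda^2$.
* $J$ and $J'$ belong to the same generation and are not adjacent, but their parents are adjacent. Then (5.12) applies, with $I$ the union of the two parents.

Within one generation each interval has at most three partners. So the norm of the sum over that generation is bounded by a constant times the largest individual norm. There are $O(\log\lambda)$ generations, and hence
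$$\mathcal N^2=\|S_{I_0}S_{I_0}^*\|\lesssim\lambda^2+\log\lambda\,(K\lambda^2+\epsilon_\lambda\mathcal N^2).$$
Since $\epsilon_\lambda\log\lambda\to0$, the last term can be absorbed. This proves (5.2), and with it Proposition 8. ∎

## 6. Proof of Theorem 1

**Closing the bootstrap.** For $\lambda\ge2$ let
$$\psi=h_\lambda+|D|^{-1}D\cdot v_\lambda.$$
By (2.3) and (3.1), $\|\psi\|_2\lesssim\lambda^{-s}$ and $\|(\mathbf T+ic|D|)\psi\|_2\lesssim m\lambda^{-s}$. The real and imaginary parts of $\psi$ are $h_\lambda$ and $-|D|^{-1}\operatorname{div}v_\lambda$, and Proposition 8 bounds both. Bernstein's inequality and Lemma 4 bound $\operatorname{curl}v_\lambda$. Thus
$$\lambda^\delta\|\nabla U_\lambda\|_{L^2L^\infty}\lesssim\lambda^{\delta+2-s}(\log\lambda)^6+\lambda^{\delta-\sigma-1/2}.$$
The right side is summable, by the choice of $\delta$. For every $\lambda\ge1$, the left side is also $O(T^{1/2}\lambda^{\delta+1/2})$ by Bernstein's inequality.

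So (B) implies $\int_0^Tm^2\le\frac12$ whenever $T\le T_*$, with $T_*$ depending only on the parameters. Moreover, $\varrho$ changes by $O(T^{1/2})$ along particle paths. By continuity and the continuation criterion, every classical solution whose data are as in Section 2, with $\varrho(0)$ within $d_0$ of the range of $\varrho_0$, exists on $[0,T_*]$ and satisfies all the bounds above.

**Existence.** By Sobolev's inequality, $(\varrho_0,v_0)$ is a constant plus an element of $\dot H^1\cap\dot H^s$. The Fourier transform of that element is integrable. Truncate it to $1/j\le|\xi|\le j$. This gives classical data that converge uniformly and satisfy the same Sobolev bound.

The corresponding solutions are bounded, with $\nabla U$ bounded in $L^\infty H^{s-1}$ and $\partial_tU$ bounded in $L^\infty L^2$. By Arzelà–Ascoli, a subsequence converges in $C_tH^2_{\rm loc}$ to a solution with the given data. The bounds of Theorem 1 pass to the limit, and the bound on $\mathbf T(\varrho,v)$ follows from (1.1).

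**Continuity in time.** The square-summed $L^\infty L^2$ bounds in (3.1) and (3.3) also pass to the limit. Since $U-U(0)$ is Lipschitz in time with values in $L^2$, each dyadic block is continuous in time. Hence $U-U(0)\in C_tH^s$.

By interpolation, $\Omega\in C_tH^{3/2+\sigma}$. By (3.4), $\Gamma\nabla\varrho\in C_tH^\sigma$ and $\operatorname{div}\Omega\in C_tH^{1+\sigma}$. So each $X_\lambda$ is continuous in time, and (3.3) gives $\sum_\lambda X_\lambda\in C_tH^\sigma$. Now (3.2) and the div–curl estimate give $\Omega\in C_tH^{s'}$, and therefore $\omega\in C_tH^{s'}$.

**Uniqueness.** We use the relative energy method [Da]. Let $(\rho,v)$ be the solution just constructed, and let $(\tilde\rho,\tilde v)$ be another solution in the stated class with the same data. Put $u=\tilde v-v$, choose $\mathfrak e$ with $\mathfrak e''=\mathfrak p'/\rho$, and write
$$F(\tilde\rho|\rho)=F(\tilde\rho)-F(\rho)-F'(\rho)(\tilde\rho-\rho).$$
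Both solutions are bounded and have first derivatives in $L^\infty L^2$. Their difference lies in $C_t(L^2\cap L^\infty)$. This justifies the standard identity
$$\frac d{dt}\int\Big(\tfrac12\tilde\rho|u|^2+\mathfrak e(\tilde\rho|\rho)\Big)dx=-\int\Big(\tilde\rho\,u^iu^j\partial_jv^i+\mathfrak p(\tilde\rho|\rho)\operatorname{div}v\Big)dx.$$

Suppose that the solutions agree at some time. For a short time afterwards, the integral on the left is comparable to $\|(\tilde\rho-\rho,u)\|_2^2$. The right side is bounded by $C\|\nabla v\|_\infty$ times this quantity. Since $\nabla v\in L^1L^\infty$, Gronwall's inequality shows that the solutions continue to agree. By continuity they agree on all of $[0,T_*]$. ∎

## References

[AZ] L. Andersson, H. Zhang, *Well-posedness for rough solutions of the 3D compressible Euler equations*, arXiv:2208.10132.

[BC] H. Bahouri, J.-Y. Chemin, *Équations d'ondes quasilinéaires et estimations de Strichartz*, Amer. J. Math. 121 (1999).

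[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[Da] C. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979).

[DGM] I. Daubechies, A. Grossmann, Y. Meyer, *Painless nonorthogonal expansions*, J. Math. Phys. 27 (1986).

[DL] R. DiPerna, P.-L. Lions, *Global weak solutions of Vlasov–Maxwell systems*, Comm. Pure Appl. Math. 42 (1989).

[DLMS] M. Disconzi, C. Luo, G. Mazzone, J. Speck, *Rough sound waves in 3D compressible Euler flow with vorticity*, arXiv:1909.02550.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[KR] S. Klainerman, I. Rodnianski, *Improved local well-posedness for quasilinear wave equations in dimension three*, Duke Math. J. 117 (2003).

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

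[Ma] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[ST] H. Smith, D. Tataru, *Sharp local well-posedness results for the nonlinear wave equation*, Ann. of Math. 162 (2005).

[Ta] D. Tataru, *Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation*, Amer. J. Math. 122 (2000).

[W1] Q. Wang, *A geometric approach for sharp local well-posedness of quasilinear wave equations*, Ann. PDE 3 (2017); arXiv:1408.3780.

[W2] Q. Wang, *Rough solutions of the 3-D compressible Euler equations*, Ann. of Math. 195 (2022), 509–654; arXiv:1911.05038.

[ZA] H. Zhang, L. Andersson, *On the rough solutions of 3D compressible Euler equations: an alternative proof*, arXiv:2104.12299.
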